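\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\oa}{\overline{a}}
\newcommand{\ob}{\overline{b}}
\newcommand{\odd}{|S|\,\mathrm{odd}}

\begin{document}
\title{A Short Proof of the Yu--Tan Bounds for Non-Interactive
Simulation of Binary Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the bounds of Yu and Tan for
non-interactive simulation from a doubly symmetric binary source. The
original proof obtains four bounds by three separate arguments and
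imports a linear programming bound from coding theory. We show that all
four follow from one inequality, whose proof needs only the Fourier
expansion and the Cauchy--Schwarz inequality. This inequality improves
both lower bounds and applies directly to randomized protocols. Its
equality case identifies all maximizers in Mossel's mean-$1/4$ problem.
\end{abstract}

\section{Introduction}

Let $(\X,\Y)$ consist of $n$ independent copies of a pair $(X,Y)$ of
uniform random signs with $\E[XY]=\rho$. One party sees $\X$ and outputs
a sign $U$, and another sees $\Y$ and outputs a sign $V$. They may use
private randomness but may not communicate, so that $U-\X-\Y-V$ is a
Markov chain. The law of $(U,V)$ is described by the three numbers
\[
a:=\PP(U=1),\qquad b:=\PP(V=1),\qquad q:=\PP(U=V=1).
\]
The binary \emph{non-interactive simulation (NIS) problem} asks how large
and how small $q$ can be when $a$, $b$, and $\rho$ are prescribed.

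\subsection{Background on the NIS Problem}

Witsenhausen \cite{Wit} bounded $q$ by means of the maximal correlation
and thereby settled the case $a=b=\frac12$. Bounds based on
hypercontractivity were given by Mossel et al.\ \cite{MORSS} and by Kamath
and Anantharam \cite{KA}. Yu and Tan \cite[Thm.~1]{YT} used Fourier
analysis to prove two lower and two upper bounds, restated as
Theorem~\ref{thm:YT} below. Their result determines the maximum of $q$ for
$a=b=\frac14$, which answered a question of Mossel. Shirani and Heidari
\cite{SH} later extended the method to larger output alphabets.

\subsection{Connections to Other Problems}

The proof in \cite{YT} passes through the problem of minimizing the average
Hamming distance of a binary code. It develops identities and inequalities
for the distances between two codes, and then invokes the linear
programming bound of Fu, Wei, and Yeung \cite{FWY} to control the Fourier
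weight at degree one. The treatments of the case $a=b$ in \cite{YTLP} and
\cite[Ch.~8]{YTbook} also rely on linear programming bounds for this
weight. Sharper estimates of it at small densities, proved by longer
arguments, can be found in \cite{YTLP,Yu,FH}.

\subsection{Our Main Contributions}

We prove the whole of \cite[Thm.~1]{YT} from the single inequality
\eqref{eq:key}. The idea is to compare $q$ with its value for a noiseless
source, and to bound the Fourier weight on all odd degrees at once. No
coding-theoretic notion or result is needed, and the three estimates in
\cite{YT} become one. The resulting lower bound is stronger than both of
those in \cite{YT}.

The ingredients have precedents. Treating degree one separately from the
higher degrees is the strategy of \cite{YT}. Our subtraction of $\rho^2/2$
in \eqref{eq:multiplier} is a compact form of the splitting of Fourier
products by sign, which is due to Pichler, Piantanida, and Matz \cite{PPM}
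and is also used in \cite{YT}. Lemma~\ref{lem:weights} rests on the
standard decomposition of a function into even and odd parts
\cite[Ch.~1]{OD}; it expresses the dual solution of \cite{FWY} without the
linear program (see Remark~\ref{rem:FWY}). Our contribution is to combine
these into one inequality and to observe that it implies all four bounds.

\subsection{Paper Organization}

Section~\ref{sec:defs} fixes notation, and Section~\ref{sec:weights}
contains the only lemma. Section~\ref{sec:nis} proves the bounds and
compares them with earlier ones. Section~\ref{sec:conc} concludes.

\section{Definitions and Preliminaries}\label{sec:defs}

\subsection{Basics of Discrete Fourier Analysis}

For $S\subseteq\{1,\ldots,n\}$, let $\chi_S(\x):=\prod_{i\in S}x_i$. Every
$F:\{-1,1\}^n\to\mathbb{R}$ has an expansion $F=\sum_S\hat F_S\chi_S$, in
which $\hat F_\emptyset=\E[F(\X)]$. By independence of the coordinates,
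$\E[\chi_S(\X)\chi_T(\Y)]$ equals $\rho^{|S|}$ if $S=T$ and vanishes
otherwise. Hence
\begin{equation}\label{eq:fourier}
\E[F(\X)G(\Y)]=\sum_S\rho^{|S|}\hat F_S\hat G_S,\qquad -1\le\rho\le1 .
\end{equation}
At $\rho=1$ we have $\Y=\X$, and at $\rho=-1$ we have $\Y=-\X$.

\subsection{Non-Interactive Simulation}

Write $\overline t:=1-t$. Negating $\Y$ changes the sign of $\rho$,
negating $U$ replaces $(a,q)$ by $(\oa,b-q)$, and the roles of the two
parties may be exchanged. As in \cite{YT}, we therefore assume from now on
that
\[
0\le a\le b\le\tfrac12\qquad\text{and}\qquad0\le\rho\le1 .
\]
Define $F(\x):=\PP(U=1\mid\X=\x)$ and $G(\y):=\PP(V=1\mid\Y=\y)$. These
functions take values in $[0,1]$, their means are $a$ and $b$, and
$q=\E[F(\X)G(\Y)]$. The deterministic protocols of \cite[Thm.~1]{YT} are
those in which $F$ and $G$ are $\{0,1\}$-valued.

\section{Basic Properties of Fourier Weights}\label{sec:weights}

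\begin{lem}\label{lem:weights}
If $F:\{-1,1\}^n\to[0,1]$ has mean $a$, then
\[
\sum_{S\ne\emptyset}\hat F_S^2\le a\oa
\qquad\text{and}\qquad
\sum_{\odd}\hat F_S^2\le\frac a2 .
\]
\end{lem}
\begin{IEEEproof}
Identity \eqref{eq:fourier} with $G=F$, at correlations $1$ and $-1$, gives
\begin{equation}\label{eq:endpoints}
\sum_S\hat F_S^2=\E[F(\X)^2]\le a,\qquad
\sum_S(-1)^{|S|}\hat F_S^2=\E[F(\X)F(-\X)]\ge0 .
\end{equation}
For the first claim, subtract $\hat F_\emptyset^2=a^2$ from the first sum.
For the second, subtract the second sum from the first and divide by two.
\end{IEEEproof}

\begin{rem}\label{rem:FWY}
If $F$ is the indicator of a nonempty code with average distance $D$, its
degree-one weight is $a^2(n-2D)$. The lemma thus contains the inequality
$D\ge\frac n2-\frac1{4a}$ of \cite{FWY}. The dual solution used there (see
\cite[Sec.~II-B]{YTLP}) is supported on the constraint that the number of
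antipodal pairs of codewords is nonnegative, which is the second inequality
in \eqref{eq:endpoints}. The same solution is applied to each odd degree in
\cite[Sec.~IV]{YTLP}.
\end{rem}

\section{Non-Interactive Simulation}\label{sec:nis}

\subsection{Bounds on $q$}

Put
\[
\sigma:=\sqrt{a\oa b\ob}\qquad\text{and}\qquad
\delta:=\frac{\sqrt{ab}}{2}\,(\rho-\rho^2).
\]

\begin{thm}[Bounds on $q$]\label{thm:main}
For every $n$ and every protocol,
\begin{equation}\label{eq:main}
ab-\delta-\frac{ab+\sigma}{2}\rho^2\;\le\;q\;\le\;
ab+\delta+\frac{a\ob+\sigma}{2}\rho^2 .
\end{equation}
\end{thm}
\begin{IEEEproof}
The idea is to center the multipliers $\rho^k$ in \eqref{eq:fourier} at
$\rho^2/2$. For every $k\ge1$,
\begin{equation}\label{eq:multiplier}
\Big|\rho^k-\frac{\rho^2}{2}\Big|\le
\frac{\rho^2}{2}+(\rho-\rho^2)\,\mathbf 1\{k\text{ odd}\},
\end{equation}
since the two sides agree for $k=1$, and $0\le\rho^k\le\rho^2$ for $k\ge2$.
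Let $m:=\E[F(\X)G(\X)]$. Applying \eqref{eq:fourier} at correlations $\rho$
and $1$, and then \eqref{eq:multiplier}, we obtain
\begin{align}
\Big|q-ab-\frac{\rho^2}{2}(m-ab)\Big|
&=\Big|\sum_{S\ne\emptyset}\Big(\rho^{|S|}-\frac{\rho^2}{2}\Big)
\hat F_S\hat G_S\Big|\nonumber\\
&\le\frac{\rho^2}{2}\sum_{S\ne\emptyset}|\hat F_S\hat G_S|
+(\rho-\rho^2)\sum_{\odd}|\hat F_S\hat G_S|\nonumber\\
&\le\frac{\rho^2}{2}\,\sigma+\delta,\label{eq:key}
\end{align}
where the last step is the Cauchy--Schwarz inequality and
Lemma~\ref{lem:weights}. Since $0\le m\le a$, we have
$-ab\le m-ab\le a\ob$, and \eqref{eq:main} follows.
\end{IEEEproof}

The main theorem of \cite{YT} is now a matter of comparing formulas.

\begin{thm}[{Yu and Tan \cite[Thm.~1]{YT}}]\label{thm:YT}
We have
$\max\{\Upsilon_1^{\mathtt{LB}},\Upsilon_2^{\mathtt{LB}}\}\le q\le
\min\{\Upsilon_1^{\mathtt{UB}},\Upsilon_2^{\mathtt{UB}}\}$, where
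\begin{align*}
\Upsilon_1^{\mathtt{LB}}&:=\max\Big\{0,\;ab-\frac{\sqrt{ab}}{2}\rho
-\frac{ab+\sigma}{2}\rho^2\Big\},\\
\Upsilon_2^{\mathtt{LB}}&:=\max\Big\{0,\;ab-\frac{\sqrt{ab}}{2}\rho
-\frac{a+b-2ab-\sqrt{ab}}{2}\rho^2\Big\},\\
\Upsilon_1^{\mathtt{UB}}&:=\min\Big\{a,\;ab+\frac{\sqrt{ab}}{2}\rho
+\frac{a\ob+\sigma-\sqrt{ab}}{2}\rho^2\Big\},\\
\Upsilon_2^{\mathtt{UB}}&:=\sqrt{\theta^+(a)\theta^+(b)},\qquad
\theta^+(t):=t^2+\frac t2\rho+\Big(\frac t2-t^2\Big)\rho^2 .
\end{align*}
\end{thm}
\begin{IEEEproof}
Clearly $0\le q\le a$, so only the second entries of the maxima and the
minimum need attention. Since $a\le b\le\frac12$ and $\sigma$ is the
geometric mean of $a\ob$ and $\oa b$,
\begin{equation}\label{eq:chain}
ab\le a\ob\le\sigma\le\oa b .
\end{equation}
\begin{enumerate}
\item The entry in $\Upsilon_1^{\mathtt{LB}}$ is the left side of
\eqref{eq:main} minus $\frac12\sqrt{ab}\,\rho^2$.
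\item The entry in $\Upsilon_2^{\mathtt{LB}}$ is
$ab-\delta-\frac12(a\ob+\oa b)\rho^2$. By \eqref{eq:chain}, it is at most
the left side of \eqref{eq:main}.
\item The entry in $\Upsilon_1^{\mathtt{UB}}$ is the right side of
\eqref{eq:main}.
\item As $\theta^+(t)=t^2+\frac t2(\rho-\rho^2)+t\overline t\rho^2$, the
Cauchy--Schwarz inequality gives
$\Upsilon_2^{\mathtt{UB}}\ge ab+\delta+\sigma\rho^2$. By \eqref{eq:chain},
this is at least the right side of \eqref{eq:main}.
\end{enumerate}
Hence each of the four bounds follows from Theorem~\ref{thm:main}.
\end{IEEEproof}

This completes the proof of the Yu--Tan bounds. The remaining statements
are by-products.

\begin{cor}\label{cor:sym}
If $a=b$, then $a^2-\frac a2\rho\le q\le\theta^+(a)$. In particular, for
$a=b=\frac14$,
\begin{equation}\label{eq:quarter}
\frac{1-2\rho}{16}\le q\le\Big(\frac{1+\rho}{4}\Big)^2 .
\end{equation}
For $a=b>0$ and $0<\rho<1$, we have $q=\theta^+(a)$ if and only if $F=G$ is
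the indicator of a subcube obtained by fixing one or two coordinates.
\end{cor}
\begin{IEEEproof}
The bounds are \eqref{eq:main} with $a=b$. Fixing $j\in\{1,2\}$ coordinates
gives $q=(\frac{1+\rho}{4})^j=\theta^+(2^{-j})$.

Conversely, suppose $q=\theta^+(a)$. Then $m=a$, and equality holds
throughout \eqref{eq:key}. From $m=a=b$ we get $F=FG=G$, so $F$ is the
indicator of a set $A$. Since \eqref{eq:multiplier} is strict for $k\ge3$,
the function $F$ has degree at most two. Its odd weight must equal $a/2$,
so \eqref{eq:endpoints} shows that $A$ contains no antipodal pair. Thus
$h(\x):=F(\x)-F(-\x)$ is a linear form with values in $\{-1,0,1\}$, and
$A=\{\x:h(\x)=1\}$. Each coefficient of $h$ is half the difference of two
values of $h$, hence a multiple of $\frac12$, and the absolute values of
the coefficients sum to $\max h=1$. Therefore $h=\pm x_i$ or
$h=\frac12(\pm x_i\pm x_j)$ with $i\ne j$.
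\end{IEEEproof}

\subsection{Comparisons to Other Bounds}

When $a,\rho>0$ and $(a,b)\ne(\frac12,\frac12)$, the left side of
\eqref{eq:main} strictly exceeds the second entries of both
$\Upsilon_1^{\mathtt{LB}}$ and $\Upsilon_2^{\mathtt{LB}}$. For example, the
lower bound in \eqref{eq:quarter} replaces $(1-2\rho-\rho^2)/16$ in
\cite[Cor.~1]{YT}. Items 3) and 4) above also show that
$\Upsilon_1^{\mathtt{UB}}\le\Upsilon_2^{\mathtt{UB}}$ whenever
$a\le b\le\frac12$. Thus the two upper bounds are always comparable in this
range, contrary to the remark following \cite[Thm.~1]{YT}.

Witsenhausen's bounds \cite{Wit} state that $|q-ab|\le\sigma\rho$. Since
$\oa\ob\ge\frac14$, we have $\delta\le\sigma(\rho-\rho^2)$. Together with
\eqref{eq:chain}, this shows that both sides of \eqref{eq:main} are always
at least as tight as his. This is not the case for
$\Upsilon_2^{\mathtt{LB}}$, as noted in \cite[Sec.~IV-B]{YT}.

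\section{Concluding Remarks}\label{sec:conc}

The proof uses only the values of \eqref{eq:fourier} at correlations $-1$,
$0$, and $1$. Indeed, as a function of $\rho$, the bound $\theta^+(a)$ is
the parabola through $(-1,0)$, $(0,a^2)$, and $(1,a)$. The noise stability
of a subcube of codimension one or two is a polynomial of degree at most
two through the same points, which explains why the bound is sharp at
$a=\frac12$ and $a=\frac14$.

The argument does not determine the minimum of $q$ for $a=b=\frac14$. Two
antipodal subcubes give $q=(1-\rho)^2/16$, which exceeds the lower bound in
\eqref{eq:quarter} by $\rho^2/16$.

\begin{thebibliography}{99}
\bibitem{Wit} H.~S. Witsenhausen, ``On sequences of pairs of dependent
random variables,'' \emph{SIAM J. Appl. Math.}, vol.~28, no.~1,
pp.~100--113, 1975.
\bibitem{MORSS} E.~Mossel, R.~O'Donnell, O.~Regev, J.~E. Steif, and
B.~Sudakov, ``Non-interactive correlation distillation, inhomogeneous
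Markov chains, and the reverse Bonami--Beckner inequality,'' \emph{Israel
J. Math.}, vol.~154, pp.~299--336, 2006.
\bibitem{KA} S.~Kamath and V.~Anantharam, ``On non-interactive simulation
of joint distributions,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6,
pp.~3419--3435, 2016.
\bibitem{YT} L.~Yu and V.~Y.~F. Tan, ``On non-interactive simulation of
binary random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~4,
2021; arXiv:1904.03932.
\bibitem{SH} F.~Shirani and M.~Heidari, ``On non-interactive source
simulation via Fourier transform,'' arXiv:2212.09239, 2022.
\bibitem{FWY} F.-W. Fu, V.~K. Wei, and R.~W. Yeung, ``On the minimum
average distance of binary codes: Linear programming approach,''
\emph{Discrete Appl. Math.}, vol.~111, no.~3, pp.~263--281, 2001.
\bibitem{YTLP} L.~Yu and V.~Y.~F. Tan, ``An improved linear programming
bound on the average distance of a binary code,'' arXiv:1910.09416, 2019.
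\bibitem{YTbook} L.~Yu and V.~Y.~F. Tan, ``Common information, noise
stability, and their extensions,'' \emph{Found. Trends Commun. Inf.
Theory}, vol.~19, 2022; arXiv:2211.01788.
\bibitem{Yu} L.~Yu, ``On average distance, level-1 Fourier weight, and
Chang's lemma,'' arXiv:2504.02593, 2025.
\bibitem{FH} Y.~Fang and H.~Huang, ``Average pairwise Hamming distance of a
subset in a hypercube,'' arXiv:2610.40486, 2026.
\bibitem{PPM} G.~Pichler, P.~Piantanida, and G.~Matz, ``Dictator functions
maximize mutual information,'' \emph{Ann. Appl. Probab.}, vol.~28, no.~5,
pp.~3094--3101, 2018.
\bibitem{OD} R.~O'Donnell, \emph{Analysis of Boolean Functions}. Cambridge
University Press, 2014.
\end{thebibliography}
\end{document}
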